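# A short proof that superconformal algebras are finitely presented

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez, Zelmanov and Zhang defined superconformal algebras over a finitely generated commutative superalgebra and proved that their universal central extensions are finitely presented. We derive this from one short induction on triple brackets. The argument works in every characteristic other than 2. It includes the twisted $N=2$ algebra, which previously needed a separate computation. Over Laurent polynomials, a four-term recurrence then shows that the algebras themselves are finitely presented.

## 1. Statement and background

Let $F$ be a field of characteristic $\ne2$, and let $A$ be a finitely generated unital associative commutative superalgebra over $F$. Put $\Lambda=A\otimes G(n)$, where $G(n)$ is the Grassmann algebra on $\xi_1,\dots,\xi_n$, and put $\partial_i=\partial/\partial\xi_i$. Products of subspaces denote linear spans, and $\mathfrak g'=[\mathfrak g,\mathfrak g]$. We recall the families defined in [MZZ].

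**Types W and S.** Set $W(A:n)=\operatorname{Der}\Lambda$. A *divergence* is an even 1-cocycle $\delta:\operatorname{Der}A\to A$ with $\delta(aD)=a\delta(D)+(-1)^{|a||D|}D(a)$. It extends uniquely to a divergence on $\Lambda$ with $\delta(\partial_i)=0$. Let $\widetilde S$ be the kernel of this extension, and set $S(\delta,n)=\widetilde S'$.

**Type CK.** Let $d$ be an even derivation of $A$, and form the Weyl algebra $\bigoplus_{i\ge0} Ad^i$, in which $da=ad+d(a)$. For a $4\times4$ matrix $u$, put $\rho(u)=\operatorname{diag}(u,-u^T)$. The superalgebra $CK(A,d)$ of $8\times8$ matrices over the Weyl algebra is generated by the $\rho(ae_{ij})$, with $a\in A$ and $i\ne j$, and by the space $\widehat{\mathfrak p}$ of matrices
$$\begin{pmatrix}u&k\\ \varphi(k)d+s&-u^T\end{pmatrix}+c\,dI_8 .$$
Here $c\in F$, the matrices $u,k,s\in\operatorname{Mat}_4(F)$ are respectively traceless, skew and symmetric, and $\varphi$ is the Hodge star.

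We use two facts from the published description of this algebra ([MZ1]; see also [MZ2, §3]). It lies in $\operatorname{Mat}_8(A+Ad)$, and for even $a$ it contains
$$\operatorname{Vir}(a)=a\,dI_8+d(a)\operatorname{diag}(1,0,0,0,0,1,1,1).$$

**Type K.** A *contact bracket* on $A$ is a Lie superbracket such that $d(a)=[a,1]$ is a derivation and
$$[ab,c]=a[b,c]+(-1)^{|b||c|}[a,c]b+ab\,d(c).$$
The superalgebra $K(A:n)$ is $\Lambda$ with the bracket
$$[af,bg]=(-1)^{p|b|}\Big(\big([a,b]+\tfrac p2\,a\,d(b)-\tfrac q2\,d(a)b\big)fg+(-1)^p ab\sum_i\partial_if\,\partial_ig\Big),\tag{1}$$
where $f,g\in G(n)$ have degrees $p,q$. If the contact superalgebra has a further $\mathbb Z/2$-grading $A=A^{(0)}\oplus A^{(1)}$, the twisted subalgebra is
$$K^{(2)}(A:n)=A^{(0)}G(n-1)+A^{(1)}\xi_nG(n-1).$$
We abbreviate $a*b=[a,b]+a\,d(b)$.

**Theorem 1.** *Each of the following Lie superalgebras is perfect and has a finitely presented universal central extension.*

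* (a) $W(A:n)$ for $n\ge2$, and $W(A:1)$ if $A$ is spanned by values of derivations.
* (b) $S(\delta,n)$ for $n\ge2$.
* (c) $CK(A,d)$.
* (d) $K(A:n)'$ for $n\ge3$, and $K(A:2)$ if $A*A=A$.
* (e) $K^{(2)}(A:n)'$ for $n\ge4$, and for $n=3$ if $A^{(0)}*A^{(0)}+A^{(1)}A^{(1)}$ generates the unit ideal of $A^{(0)}$.
* (f) $K^{(2)}(A:2)$, provided that $A^{(1)}\subseteq A*A$, that $A^{(0)}$ is spanned by $A^{(1)}A^{(1)}$ and the elements $[a,b]+\frac12a\,d(b)$ with $a,b\in A^{(0)}$, and that $A^{(0)}$ is a finitely generated module over $F+A^{(1)}A^{(1)}$.

The side conditions are those of [MZZ], except for the one in (e). That condition is omitted there, but we show that it is *equivalent* to perfectness. Without it no universal central extension exists, so it costs no generality.

The classical algebras have $A=F[t^{\pm1}]$ with the following *standard data*:

* $\delta(a\partial_t)=\partial_t(a)+\gamma a/t$ with $\gamma\in F$;
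* $d=\partial_t$ or $t\partial_t$, and $[a,b]=d(a)b-a\,d(b)$;
* in the twisted case, $d=t\partial_t$ and the grading by parity of the exponent.

**Theorem 2.** *In characteristic zero and with the standard data, all the algebras in Theorem 1 are themselves finitely presented. This includes $K^{(2)}(F[t^{\pm1}]:2)$.*

The other algebras on the Kac–van de Leur list [KL] are the Virasoro algebra and the $N=1$ Neveu–Schwarz and Ramond algebras. Fairlie, Nuyts and Zachos [FNZ] proved that these are finitely presented. So, as in [MZZ], all known superconformal algebras are finitely presented.

### The previous proof and what is new

These results are Theorems B and C of [MZZ], whose proof is the only one I know. It has three parts:

1. A criterion involving two abelian subalgebras, a bilinear map between them and square-zero spaces of quadratic operators. Its proof uses eight families of relations, two explicit commutator identities and two inductions, the second with four cases.
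2. A separate verification of nine families of relations for $K^{(2)}(F[t^{\pm1}]:2)$, starting from a presentation of the Virasoro algebra.
3. The computation of second cohomology in [KL], used to remove the central extensions.

Proposition 3 below replaces the first part by a single induction. The new idea is a bootstrap. Control of triple brackets below degree $m$ forces certain elements to be central. Their centrality and the Jacobi identity then give control in degree $m$.

This argument needs no diagonalizable element and allows a $\mathbb Z/2$-grading, so the second part becomes unnecessary. The third part is replaced by the recurrence in Lemma 5.

The proof also covers two cases that the written argument of [MZZ] does not reach. These are $K^{(2)}(A:2)$ for general $A$, and characteristic 3 for the families given a five-term grading there.

From [MZZ] I take the idea of regarding the nonzero components as modules over an abelian subalgebra $V$ with $[V,[V,L_0]]=0$, and of reducing the problem to double and triple brackets. Finite generation of a tensor square under the diagonal action is a condition familiar from Bryant and Groves [BG]. Only the constructions of [MZZ] are used, and none of its finiteness or perfectness results.

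## 2. The criterion

Let $L=\bigoplus_{\alpha\in\Gamma}L_\alpha$ be a Lie superalgebra graded by an abelian group. This grading is additional to the parity. Put $M=\bigoplus_{\alpha\ne0}L_\alpha$. The subalgebra generated by $M$ is
$$\langle M\rangle=M+\sum_{\alpha\ne0}[L_\alpha,L_{-\alpha}],$$
and it is an ideal.

Let $V\subseteq L_0$ be a finite-dimensional even abelian subalgebra. Its enveloping algebra $R$ is a polynomial ring, which acts on $L$ by $vx=[v,x]$. We write $V^p$ for the degree $p$ part of $R$. On tensor products, $V$ acts by the Leibniz rule.

**Proposition 3.** *Suppose that*

* (H1) *$M$ generates $L$;*
* (H2) *$V^2L_0=0$;*
* (H3) *$M$ is a finitely generated $R$-module, and so is $L_\alpha\otimes L_\beta$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are all nonzero.*

*Then $L$ has a finitely presented central extension.*

For $\Gamma=\mathbb Z/2$, the condition on tensor products is vacuous.

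**Proof.** Choose a finite-dimensional subspace $X\subseteq M$, graded by $\Gamma$ and by parity, such that $M=RX$ and $V\subseteq\sum[X_\alpha,X_{-\alpha}]$. Throughout the proof, $\alpha$ and $\beta$ are nonzero.

Let $E$ be generated by the superspace $V\oplus M$, subject to the following relations. The subscript $L$ means that a bracket is evaluated in $L$.

* (R1) $[v,w]=0$ and $[v,x]=[v,x]_L$ for $v,w\in V$ and $x\in M$.
* (R2) $[x,y]=[x,y]_L$ for $x\in L_\alpha$ and $y\in L_\beta$ with $\alpha+\beta\ne0$.
* (R3) For each $v$ in a basis of $V$, one relation $v=\sum[x_i,y_i]$ that holds in $L$, with $x_i,y_i\in X$.
* (R4) $[[x,y],z]=[[x,y],z]_L$ for $x\in V^pX_\alpha$, $y\in V^qX_{-\alpha}$ and $z\in V^rX$ with $p+q+r\le7$.

The algebra $E$ is finitely presented. Indeed, $R$ is Noetherian, so $M$ is a finitely presented $R$-module. The algebra defined by (R1) is therefore presented by a basis of $V$ and the module generators, subject to $[V,V]=0$ and the module relations. Given (R1), the map $x\otimes y\mapsto[x,y]-[x,y]_L$ is $R$-linear. So by (H3), finitely many instances of (R2) suffice. Finally, (R3) and (R4) are finite.

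There is a natural surjection $\pi:E\to L$, which is the identity on $M$. Thus we may regard $M$ as a subspace of $E$, and
$$M\cap\ker\pi=0.\tag{2}$$
By (R3) and (R1), $X$ generates $E$. From now on brackets are taken in $E$. Put
$$T_m=\sum_\alpha\ \sum_{p+q+r=m}[[V^pX_\alpha,V^qX_{-\alpha}],V^rX].$$
We show by induction that $T_m\subseteq M$. For $m\le7$ this is (R4). Let $m\ge8$, and assume the claim in all smaller degrees.

*Step 1. We have*
$$V^3[V^pX_\alpha,V^qX_{-\alpha}]=0\qquad\text{for }p+q\le m-3.\tag{3}$$

Let $g\in V^2[V^pX_\alpha,V^qX_{-\alpha}]$. By the Leibniz rule and induction, $[g,X]\subseteq T_{p+q+2}\subseteq M$. Also $\pi(g)=0$ by (H2), so $[g,X]=0$ by (2). Hence $g$ is central in $E$, and in particular $Vg=0$.

*Step 2. We have $T_m\subseteq M$.*

Fix $x\in X_\alpha$, $y\in X_{-\alpha}$ and $z\in X_\beta$, each even or odd. Define a linear map on the polynomial ring $R^{\otimes3}$ by
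$$\Phi:R^{\otimes3}\to E/M,\qquad f_1\otimes f_2\otimes f_3\mapsto[[f_1x,f_2y],f_3z]+M.$$
We must show that $\Phi$ vanishes in degree $m$.

For $v\in V$, let $v_1,v_2,v_3$ be its three copies in $R^{\otimes3}$. Put $V_{12}=\{v_1+v_2:v\in V\}$, and define $V_{13}$, $V_{23}$ and $V_{123}$ likewise. Then $\Phi$ kills the degree $m$ part of each of the following homogeneous ideals.

* **The ideal $(V_{123})$.** For $f$ of degree $m-1$, induction gives $\Phi((v_1+v_2+v_3)f)=v\Phi(f)=0$.

* **The ideal $(V_{12}^3)$.** Multiplication by $v_1+v_2$ applies $v$ to the inner bracket, so this follows from (3).

* **The ideal $(V_{13}^3V_{23}^3)$.** By the Jacobi identity, $\Phi=\pm\Phi_{13}\pm\Phi_{23}$, where these maps are defined by $[[f_1x,f_3z],f_2y]$ and $[[f_2y,f_3z],f_1x]$. The signs are constant because $V$ is even. If the inner bracket of $\Phi_{i3}$ has nonzero $\Gamma$-degree, then $\Phi_{i3}=0$ by two applications of (R2), since the total $\Gamma$-degree is $\beta\ne0$. Otherwise $\Phi_{i3}$ kills the degree $m$ part of $(V_{i3}^3)$, by (3).

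Let $\Omega$ be the quotient of $R^{\otimes3}$ by the sum of these ideals. In $\Omega/(V_{12})$ we have $v_3=0$ and $v_2=-v_1$, so this ring is $R/(V^6)$. Thus $\Omega_k=V_{12}\Omega_{k-1}$ for $k\ge6$. Since $m\ge8$,
$$\Omega_m=V_{12}^3\,\Omega_{m-3}=0.$$
This completes the induction.

*Conclusion.* Let $E_0=\sum_\alpha[L_\alpha,L_{-\alpha}]\subseteq E$. We have proved
$$[E_0,M]\subseteq M,\qquad V^3E_0=0.\tag{4}$$
By (R2) and (4), the space $M+E_0$ is stable under $\operatorname{ad}M$, so it equals $E$. Since $\pi(E_0)\subseteq L_0$, we get $\ker\pi\subseteq E_0$. Therefore $[\ker\pi,M]\subseteq M\cap\ker\pi=0$, and $\ker\pi$ is central. ∎

The passage to the universal central extension is standard.

**Lemma 4.** *If a perfect Lie superalgebra $L$ has a finitely presented central extension $\pi:E\to L$, then its universal central extension is finitely presented.*

**Proof.** We have $E=E'+\ker\pi$. Hence $E'$ is perfect, and $E=E'\oplus C$ with $C$ central and finite-dimensional. So $E'\cong E/C$ is finitely presented.

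Write $E'=\mathfrak f/\mathfrak r$, with finitely many free generators $y_j$ and relators $r_i$. Then $\mathfrak f/[\mathfrak r,\mathfrak f]$ is a central extension of $E'$, presented by the relators $[r_i,y_j]$. By the first paragraph, its derived algebra $\mathfrak f'/[\mathfrak r,\mathfrak f]$ is finitely presented. This is Hopf's construction of the universal central extension of $E'$. Finally, a perfect central extension of $L$ has the same universal central extension as $L$ [N]. ∎

It remains to check perfectness and (H1)–(H3) for the algebras in Theorem 1.

## 3. Types W, S and CK

Absorbing Grassmann variables into $A$ reduces (a) to $n=1$ and (b) to $n=2$. In (a), the enlarged algebra is spanned by values of derivations, because $a=(a\partial_2)(\xi_2)$.

The even part $B$ of $A$ is a finitely generated commutative algebra, and $A$ is a finitely generated $B$-module. So is $\operatorname{Der}A$, which embeds in a finite power of $A$ by evaluation on generators. Choose $h$ and finitely generated $B$-modules $Q\subseteq P$, with $L\subseteq P$, as follows.

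| $L$ | $h$ | $P$ | $Q$ |
|---|---|---|---|
| $W(A:1)$ | $\xi_1\partial_1$ | $W(A:1)$ | $\Lambda\partial_1$ |
| $S(\delta,2)$ | $\xi_1\partial_1-\xi_2\partial_2$ | $W(A:2)$ | $\Lambda\partial_1+\Lambda\partial_2$ |
| $CK(A,d)$ | $\rho(\operatorname{diag}(1,1,-1,-1))$ | $\operatorname{Mat}_8(A+Ad)$ | $\operatorname{Mat}_8(A)$ |

The operator $\operatorname{ad}h$ is $B$-linear and diagonalizable on $P$ and $Q$. We grade by its eigenvalues, taking $\Gamma=(F,+)$.

### Generation and perfectness

We show that $L=\langle M\rangle$ and $Bh\subseteq L$. Perfectness then follows from $M=[h,M]$.

**Type W.** Here $M=A\partial_1+\xi_1\operatorname{Der}A$ and $L_0=\operatorname{Der}A+Ah$. The brackets
$$[\partial_1,\xi_1D]=D,\qquad[a\partial_1,\xi_1D]=aD\pm D(a)h$$
span $L_0$, since the values $D(a)$ span $A$.

**Type S.** Form $M$ inside $\widetilde S$. For $D\in\operatorname{Der}A$, put $D^\sharp=D+\delta(D)\xi_2\partial_2$. The elements $a\xi_1\partial_2$, $\xi_2\partial_1$, $\partial_1$ and $\xi_1D^\sharp$ lie in $M$, and
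$$[a\xi_1\partial_2,\xi_2\partial_1]=ah,\qquad[\partial_1,\xi_1D^\sharp]=D^\sharp.$$
Every element of $P_0$ has the form $D^\sharp+ah+c\,\xi_2\partial_2+\xi_1\xi_2D_1$, with $a,c\in A$ and $D,D_1\in\operatorname{Der}A$. Its divergence is $-c+\xi_1\xi_2\delta(D_1)$, so $c=0$ if it lies in $\widetilde S$. Since $\xi_1\xi_2\operatorname{Der}A$ is abelian, $\widetilde S/\langle M\rangle$ is abelian. Together with $M=[h,M]$, this gives $\langle M\rangle=\widetilde S'$.

**Type CK.** Let $H$ be the image under $\rho$ of the traceless diagonal matrices over $F$. For $i\le2<j$, the elements $\rho(ae_{ij})$ and $\rho(e_{ji})$ lie in $M$. Their brackets $\rho(ae_{ii}-ae_{jj})$ span $AH$, which contains $H$ and $Bh$.

The ideal $\langle M\rangle$ therefore contains every $H$-weight vector of nonzero weight. In particular it contains all $\rho(ae_{ij})$ with $i\ne j$, and the odd part of $\widehat{\mathfrak p}$. The only remaining generator is $dI_8$. It equals $\pm\frac12[q,q]$ for the odd element $q\in\widehat{\mathfrak p}$ with $s=0$ and $k=e_{12}-e_{21}+e_{34}-e_{43}$.

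### The module conditions

Let $b_1,\dots,b_r$ generate $B$, and let $V$ be the span of the commuting elements $b_ih$ and $b_i^2h$. In all three cases, for $b\in B$ and $x\in P$ we have the operator identity
$$[bh,x]=b[h,x]+[b,x]h.$$
The last term lies in $Q$, and it vanishes if $x\in Q$. Hence
$$bh\text{ acts on }Q_\lambda\text{ and on }P_\lambda/Q_\lambda\text{ as multiplication by }\lambda b.\tag{5}$$
Taking $\lambda=0$ gives (H2). Taking $\lambda\ne0$ shows that $P_\lambda$ is a finitely generated $R$-module.

Now let $\lambda$, $\mu$ and $\lambda+\mu$ be nonzero. By (5), $P_\lambda\otimes P_\mu$ has a $V$-stable filtration with four quotients. Each is a finitely generated $B\otimes B$-module on which $bh$ acts as $\lambda(b\otimes1)+\mu(1\otimes b)$.

Put $x=b_i\otimes1$ and $y=1\otimes b_i$. The image of $R$ in $B\otimes B$ contains $p_1=\lambda x+\mu y$ and $p_2=\lambda x^2+\mu y^2$. Since
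$$\lambda\mu(x-y)^2=(\lambda+\mu)p_2-p_1^2,\qquad(\lambda+\mu)x=p_1+\mu(x-y),$$
both $x$ and $y$ are integral over $R$. So $B\otimes B$, and hence $P_\lambda\otimes P_\mu$, is a finitely generated $R$-module.

As $R$ is Noetherian, the submodules $L_\lambda$ and $L_\lambda\otimes L_\mu$ are finitely generated too. This is (H3), and parts (a)–(c) of Theorem 1 follow.

## 4. The contact types

If $A$ is graded with $A^{(1)}=0$, then $K(A:n)=K^{(2)}(A:n+1)$. So it suffices to study $\mathcal K=K^{(2)}(A:n)$ for $n\ge2$.

Write $\xi_\sigma$ for the Grassmann monomial indexed by $\sigma\subseteq\{1,\dots,n\}$. By (1), the bracket $[a\xi_\sigma,b\xi_\tau]$ lies in $A\xi_{\sigma\triangle\tau}$. Its coefficient is $\pm ab$ if $|\sigma\cap\tau|=1$, and it is zero if $|\sigma\cap\tau|\ge2$. Since $d(b)=b*1$, we also have
$$\begin{aligned}
[a\xi_1,b]&=\pm\big(a*b-\tfrac12a(b*1)\big)\xi_1,\\
[a\xi_1\xi_2,b]&=(a*b)\,\xi_1\xi_2,\\
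[a\xi_1,b\xi_2]&=\pm\big(a*b-\tfrac12(ab)*1\big)\xi_1\xi_2.
\end{aligned}\tag{6}$$

Decompose $\mathcal K=C_0\oplus M\oplus C_2$ according to whether a monomial contains none, one or both of $\xi_1,\xi_2$. This gives a $\mathbb Z/2$-grading with nonzero component $M$. Moreover,
$$C_0\subseteq[\xi_1,M],\qquad[C_2,C_0]\subseteq C_2,\qquad[C_2,C_2]=0.\tag{7}$$

Put $L=\langle M\rangle$, so that (H1) holds. By (7), $\mathcal K/L$ is abelian, so $\mathcal K'\subseteq L$. For $n\ge3$ we have $M=[\xi_1\xi_2,M]$, and hence $L=\mathcal K'$. In case (f) we show below that $\mathcal K$ is perfect, so again $L=\mathcal K'$.

Let $N=\{a\in A:a\xi_1\xi_2\in\mathcal K'\}$. Bars will denote images in the quotient $\bar A$ of $A$ by the nilpotent ideal generated by its odd elements. Besides perfectness, we need only prove:
$$\bar A\text{ is integral over its subalgebra }F[\bar N].\tag{8}$$

Indeed, assume (8). The integral equations for finitely many generators of $\bar A$ involve only finitely many even elements $a_1,\dots,a_r\in N$. Suitable powers of these equations hold in $A$. So $A$ is a finitely generated module over $F[a_1^2,\dots,a_r^2]$, and therefore so is $M\subseteq\Lambda$.

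Let $V$ be the span of the $a_i\xi_1\xi_2$. By (7), $V$ is abelian and satisfies (H2). By (1), $a_i\xi_1\xi_2$ acts on $M$ as $a_i(\xi_2\partial_1-\xi_1\partial_2)$, whose square on $M$ is $-a_i^2$. This gives (H3).

**The case $n\ge4$.** From $[a\xi_1\xi_3,\xi_2\xi_3]=\pm a\xi_1\xi_2$ we get $N=A^{(0)}$. This gives (8), because squares of elements of $A^{(1)}$ lie in $A^{(0)}$. Also $\xi_1\xi_2\in L$, so $M\subseteq L'$ and $L$ is perfect.

**The case $n=2$.** Assume the three hypotheses of (f). We have
$$\mathcal K=A^{(0)}+A^{(0)}\xi_1+A^{(1)}\xi_2+A^{(1)}\xi_1\xi_2.$$
The first and third summands lie in $[\xi_1,\mathcal K]$. The second lies in $\mathcal K'$ by the second hypothesis, the first formula of (6), and $[a\xi_1\xi_2,b\xi_2]=\pm ab\,\xi_1$.

The other two formulas of (6) show that $N$ contains $A^{(1)}*A^{(0)}$ and $A^{(0)}*A^{(1)}$. By the first hypothesis, $N=A^{(1)}$. So $\mathcal K$ is perfect, and the third hypothesis gives (8).

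**The case $n=3$.** The brackets with $\sigma\triangle\tau=\{1,2\}$ have $\sigma\cap\tau=\varnothing$ or $\{3\}$. They give
$$N=A^{(0)}*A^{(0)}+A^{(1)}A^{(1)}.$$
Assume that $A^{(0)}N=A^{(0)}$, as in (e). Then $M=[N\xi_1\xi_2,M]$, so $L$ is perfect. This case includes $K(A:2)$ with $A*A=A$, where $N=A$ and $L=\mathcal K$.

To prove (8), let $c\in A^{(0)}$ be even. We claim that $\bar u^2\bar c\in F[\bar N]$ for each of the spanning elements $u$ of $N$. This is clear for $u\in A^{(1)}A^{(1)}$, which is an ideal of $A^{(0)}$. For $u=a*b$, with $a,b\in A^{(0)}$ even or odd, the contact identity reads
$$(ac)*b=a(c*b)+uc.$$
If $a$ is odd, this gives $\bar u\bar c\in\bar N$. If $a$ is even, it gives $a^2*b=2au$, and hence
$$u^2c=u\,\big((ac)*b\big)-\tfrac12(a^2*b)(c*b).$$
This proves the claim. The elements $\bar u$ generate the unit ideal of $\bar A^{(0)}$, so their squares do too. Thus $F[\bar N]=\bar A^{(0)}$, and (8) follows. Theorem 1 is proved. ∎

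**Remark (necessity of the condition in (e)).** Let $n=3$. The algebra $L=\mathcal K'$ is spanned by monomials $a\xi_\sigma$. In a bracket of two of them, the coefficient of $\xi_1$ lies in $A^{(0)}N$. For $\sigma\cap\tau=\varnothing$ this follows from (6). For $\sigma\cap\tau=\{2\}$ one factor lies in $N$. For $\sigma\cap\tau=\{3\}$ the coefficient lies in $A^{(1)}A^{(1)}$.

Since $\xi_1\in L$, perfectness forces $1\in A^{(0)}N$. The condition can fail: for $A=F[t]$ with zero bracket, graded by parity of the exponent, we get $N=t^2F[t^2]$.

## 5. Laurent polynomials

**Lemma 5.** *In Proposition 3, suppose that $\operatorname{char}F=0$ and that there are $v\in V$ and an even $\ell\in L_0$ such that:*

* *$[\ell,v]=cv$ with $c\in F^\times$, and $\operatorname{ad}\ell$ is diagonalizable on $M$;*
* *$v$ acts invertibly on $M$, and $M$ is a finitely generated $F[v^{\pm1}]$-module.*

*Then $L$ is finitely presented.*

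**Proof.** It suffices to show that the kernel of $\pi:E\to L$ is finite-dimensional. Lift $\ell$ to $E_0$. By (4), the lift preserves $M$ and acts on it as $\ell$ does.

Choose finitely many homogeneous $\ell$-eigenvectors $x_i$, with eigenvalues $\lambda_i$, that generate $M$ over $F[v^{\pm1}]$. Then $E_0$ is spanned by the brackets $[v^px_i,v^qx_j]$, where $p,q\in\mathbb Z$ and $x_i,x_j$ have opposite $\Gamma$-degrees. Such a bracket has eigenvalue $\lambda_i+\lambda_j+(p+q)c$. The central subspace $\ker\pi\subseteq E_0$ lies in the span of those with eigenvalue zero.

For given $i,j$, eigenvalue zero allows at most one value $k$ of $p+q$. Put $z_p=[v^px_i,v^{k-p}x_j]$. By (4),
$$0=v^3[v^px_i,v^{k-3-p}x_j]=z_p+3z_{p+1}+3z_{p+2}+z_{p+3}.$$
So all the $z_p$ lie in the span of $z_0,z_1,z_2$. ∎

**Proof of Theorem 2.** For the standard data, $a*b=d(a)b$, so $A*A=A$. In the twisted case, also $A^{(1)}A^{(1)}=A^{(0)}$. Thus all side conditions of Theorem 1 hold.

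Let $\theta\in\{1,t\}$ satisfy $\theta d=t\partial_t$. Choose $\ell$ and $v$ as in the table, where the contact algebras are indexed as in Section 4.

| Type | $\ell$ | $v$ |
|---|---|---|
| $W$ | $t\partial_t$ | $th$ |
| $S$ | $(t\partial_t)^\sharp=t\partial_t+(\gamma+1)\xi_2\partial_2$ | $th$ |
| $CK$ | $\operatorname{Vir}(\theta)$ | $th$ |
| contact, $n\ge3$ | $\theta$ | $t^2\xi_1\xi_2$ |
| contact, $n=2$ | $1$ | $t\xi_1\xi_2$ |

Adjoining $v$ to $V$ preserves (H1)–(H3). In each row, $\operatorname{ad}\ell$ is diagonal in the monomial basis of $P$ or $\mathcal K$, and $v$ is an eigenvector with nonzero eigenvalue.

In the contact cases, $v^2$ acts on $M$ as $-t^4$ or $-t^2$. This gives the second condition of Lemma 5.

In the other cases, let $\lambda\ne0$. By (5), $v$ is invertible on $P_\lambda$, and $P_\lambda$ is finitely generated over $F[v^{\pm1}]$. With $w=t^{-1}h\in L$, (5) also gives $(vw-\lambda^2)^2=0$ on $P_\lambda$. So $v^{-1}$ is a polynomial in $v$ and $w$, and it preserves $L_\lambda$. Hence $L_\lambda$ is an $F[v^{\pm1}]$-submodule of $P_\lambda$, and it is finitely generated. Lemma 5 now applies in every case. ∎
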